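# Removing the logarithms from multilevel stochastic approximation with the Euler scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multilevel stochastic approximation based on the Euler scheme reaches accuracy $\varepsilon$ at a cost of order $\varepsilon^{-2}\log^2\varepsilon$. We construct a new coupling of ordinary Euler schemes that lowers the cost to $o(\varepsilon^{-2}\log^2\varepsilon)$ under Frikha's original hypotheses. If the derivatives of the data have a logarithmic modulus of continuity, the cost becomes $O(\varepsilon^{-2})$. We also prove a central limit theorem for Frikha's estimator, with or without averaging, for all weak and strong rates $\alpha>\rho>0$.

## 1. Introduction

We seek the zero $\theta^*\in\mathbb R^d$ of $h(\theta)=\mathbb E H(\theta,U)$. The variable $U$ is available only through approximations $U^n$ of cost $O(n)$, weak error $n^{-\alpha}$ and strong error $n^{-\rho}$. The main example is $U=X_1$, where
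$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0\in\mathbb R^q\text{ fixed},\tag{1}$$
and $U^n$ is the Euler scheme with $n$ steps. There $\rho=1/2$.

### Known results

Frikha [F, Theorem 2.11] adapted the multilevel method of Giles [G1] to this problem. He proved a central limit theorem (CLT) at rate $n^{-\alpha}$ for a telescoping sum of Robbins–Monro chains in two cases:

* $\rho<1/2$ and $\alpha>2\rho$, at cost $n^{2\alpha+1-2\rho}$;
* $\rho=1/2$ and $\alpha=1$, at cost $n^2\log^2n$. This covers the Euler scheme with Lipschitz $C^1$ coefficients.

He left open the case $\rho=1/2$ with $\alpha<1$, the case $\rho>1/2$, and Polyak–Ruppert averaging.

Dereich and Müller-Gronbach [DM] obtained Giles's complexity bounds in $L^p$ for a different algorithm, a single chain with multilevel increments. Dereich [D] proved CLTs for its averaged version when $\alpha>\rho$ and $\rho\le1/2$. He noted that for $\rho>1/2$ one can use unbiased estimators instead. For the Euler scheme, both papers again give cost $\varepsilon^{-2}\log^2\varepsilon$. Crépey, Frikha, Louzi and Pagès [CFLP] proved an averaged CLT for Frikha's estimator in the particular case of nested value-at-risk.

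Giles and Szpruch [GS] reach $O(\varepsilon^{-2})$ for expectations with an antithetic truncated *Milstein* scheme, which can be inserted in [DM]. They assume $C^2$ coefficients with bounded first and second derivatives, and Lipschitz $D\sigma\,\sigma$. They point out [GS, §3] that their device does not improve the variance order of the Euler scheme. For expectations computed with the Euler scheme, Lemaire and Pagès [LP] reach $\varepsilon^{-2}\log(1/\varepsilon)$, given a weak error expansion of every order.

### What is new

1. **A coupling of Euler schemes whose level variance is $o(1/N)$ at cost $O(N)$** (Theorem 2). It evaluates no derivatives and needs no ellipticity or commutativity.
2. **A lower order of cost** (Theorem 3). For equation (1), Frikha's hypotheses already give $o(\varepsilon^{-2}\log^2\varepsilon)$. Hölder derivatives, or just a logarithmic modulus of continuity, give $O(\varepsilon^{-2})$, the same order as with exact samples of $X_1$. For both classes the best earlier bound I know is $O(\varepsilon^{-2}\log^2\varepsilon)$, even for plain expectations (see Corollary 4).
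3. **A CLT for Frikha's estimator in his three open cases** (Theorem 1).

The cost reductions concern equation (1). Theorem 1 applies to general $U$, but it needs some bounds uniformly in $\theta$ that [F] uses only pointwise. As in Frikha's multilevel theorem, discontinuous $H$ is not covered.

## 2. Results

Write $\|\cdot\|_p$ for the $L^p$ norm. Constants $C$ do not depend on the level, the iteration index, the sample sizes or the block size.

### 2.1 The estimator and its central limit theorem

Fix an integer $m\ge2$. Put $n=m^L$, $h_\ell(\theta)=\mathbb EH(\theta,U^{m^\ell})$ and $A=Dh(\theta^*)$.

A *sample at level $\ell$* is a pair of measurable random fields $(F_\ell,G_\ell)$ of cost $O(m^\ell)$, with $\mathbb EF_\ell=h_\ell$ and $\mathbb EG_\ell=h_{\ell-1}$. At level $0$ we set $G_0=0$. Frikha takes $F_\ell=H(\cdot,U^{m^\ell})$ and $G_\ell=H(\cdot,U^{m^{\ell-1}})$.

Take copies $(F^k_\ell,G^k_\ell)$, independent over $k$ and $\ell$, and steps $\gamma_k=\gamma_0k^{-a}$. Run
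$$x^\ell_k=x^\ell_{k-1}-\gamma_kF^k_\ell(x^\ell_{k-1}),\qquad y^\ell_k=y^\ell_{k-1}-\gamma_kG^k_\ell(y^\ell_{k-1})$$
from one common square-integrable initial value, independent of the samples. The estimator is
$$\Theta_n=[x^0]_{M_0}+\sum_{\ell=1}^L\big([x^\ell]_{M_\ell}-[y^\ell]_{M_\ell}\big),$$
and its cost is $O(\sum_\ell M_\ell m^\ell)$. With $\lambda$ as in (H1) below, there are two versions:

* **(L)** Last iterate: $[x]_M=x_M$, with $a=1$ and $2\lambda\gamma_0>1$.
* **(P)** Polyak–Ruppert: $[x]_M=\frac1M\sum_{k=1}^Mx_k$, with $\frac12<a<1$ and any $\gamma_0>0$.

The first two hypotheses are contained in Frikha's.

**(H1)** The Jacobians $Dh_\ell$ are Lipschitz, uniformly in $\ell$. Each $h_\ell$ has a zero $\theta_\ell$, and for some $\lambda>0$,
$$\langle\theta-\theta_\ell,h_\ell(\theta)\rangle\ge\lambda|\theta-\theta_\ell|^2\quad\text{for all }\theta,\ell.$$
For $\Phi\in\{F_\ell,G_\ell\}$, we have $\|\Phi(\theta^*)\|_2\le C$ and $\|\Phi(\theta)-\Phi(\theta')\|_2\le C|\theta-\theta'|$.

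**(H2)** For some $0<\beta\le\alpha$, we have $m^{\alpha\ell}h_\ell(\theta^*)\to\mathcal E$ and $|Dh_\ell(\theta^*)-A|\le Cm^{-\beta\ell}$.

The CLT uses two more.

**(H3)** There are $\rho\in(0,\beta)$, numbers $s_\ell$ with $C^{-1}m^{-\rho\ell}\le s_\ell\le1$, and a ball $\mathcal O$ centred at $\theta^*$, such that for $\ell\ge1$ and all $\theta$,
$$\|F_\ell(\theta)-G_\ell(\theta)\|_2\le Cs_\ell(1+|\theta|),\qquad \sup_{\mathcal O}|Dh_\ell-Dh_{\ell-1}|\le Cm^{-\beta\ell}.$$

**(H4)** Put $\Xi_\ell=(F_\ell-G_\ell)/s_\ell$. The variables $|\Xi_\ell(\theta^*)|^2$ are uniformly integrable, $\operatorname{Cov}\Xi_\ell(\theta^*)\to\Gamma$, and $\|\Xi_\ell(\theta)-\Xi_\ell(\theta^*)\|_2\to0$ as $(\ell,\theta)\to(\infty,\theta^*)$.

Set $A_\ell=Dh_\ell(\theta_\ell)$, $\pi_\ell=s_\ell m^{\ell/2}$ and $Z_L=\sum_{\ell\le L}\pi_\ell$. For a matrix $P$, let $\mathcal K_P(t)=\gamma_0t^{\gamma_0P-\mathrm{Id}}$ in case (L) and $\mathcal K_P(t)=P^{-1}$ in case (P).

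**Theorem 1.** *Assume (H1)–(H3), and also (H4) if $Z_\infty=\infty$. Use (L), or (P) with $a>\beta/(2\beta-\rho)$. Take $M_\ell=\lceil n^{2\alpha}Z_Ls_\ell m^{-\ell/2}\rceil$. Then the cost is $O(n^{2\alpha}Z_L^2)$ and*
$$n^\alpha(\Theta_n-\theta^*)\Longrightarrow\mathcal N(-A^{-1}\mathcal E,\Sigma).$$
*If $Z_\infty=\infty$, then $\Sigma=\int_0^1\mathcal K_A(t)\Gamma\mathcal K_A(t)^{\mathsf T}dt$. Otherwise $\Sigma=\sum_\ell(\pi_\ell/Z_\infty)\Sigma_\ell$, where*
$$\Sigma_\ell=s_\ell^{-2}\int_0^1\operatorname{Cov}\big(\mathcal K_{A_\ell}(t)F_\ell(\theta_\ell)-\mathcal K_{A_{\ell-1}}(t)G_\ell(\theta_{\ell-1})\big)\,dt,$$
*with the second term absent for $\ell=0$.*

For $s_\ell=m^{-\rho\ell}$, the cost is of order $n^{2\alpha+1-2\rho}$, $n^{2\alpha}\log^2n$ or $n^{2\alpha}$, according as $\rho<1/2$, $\rho=1/2$ or $\rho>1/2$. Frikha's gain conditions, $\lambda\gamma_0>1$ and $\lambda\gamma_0>\alpha/(\alpha-2\rho)$, are replaced by $2\lambda\gamma_0>1$. Under averaging there is no gain condition.

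For Frikha's samples, (H4) and the first bound in (H3) hold under the following conditions:

* $H$ is Lipschitz, and almost surely $D_xH$ is continuous near $(\theta^*,U)$;
* as in [F], $n^\rho(U^n-U)$ is bounded in some $L^p$ with $p>2$, and $V_\ell=m^{\rho\ell}(U^{m^\ell}-U^{m^{\ell-1}})$ converges stably to some $V$.

Indeed, $\Xi_\ell(\theta)$ and $V_\ell$ are then bounded in $L^p$, and $\Xi_\ell(\theta)-D_xH(\theta^*,U)V_\ell\to0$ in probability as $(\ell,\theta)\to(\infty,\theta^*)$. So (H4) holds with $\Gamma=\operatorname{Cov}(D_xH(\theta^*,U)V)$.

### 2.2 The block coupling

Let $b,\sigma$ in (1) be Lipschitz. Let $N$ be a multiple of $mK$, and cut $[0,1]$ into blocks of length $\Delta=mK/N$.

In one block, list the $mK$ increments of $W$ over steps $1/N$ in time order as $\xi_{1,1},\dots,\xi_{1,K},\dots,\xi_{m,1},\dots,\xi_{m,K}$. Put
$$S_j=\sum_{k=1}^K\xi_{j,k},\qquad S=\sum_{j=1}^mS_j,\qquad \eta_{j,k}=\frac SK+\sqrt m\Big(\xi_{j,k}-\frac{S_j}K\Big).\tag{2}$$
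Do this in every block, and run the following Euler schemes on $[0,1]$.

* Two *fine* schemes have step $1/N$. One uses the $\xi$'s. The other uses them in reverse order within each block.
* For each $j\le m$, two *coarse* schemes have step $m/N$. One uses $\eta_{j,1},\dots,\eta_{j,K}$ in each block. The other uses these in reverse order.

This takes $4N$ Euler steps in total. For a function $\varphi$, let $F^\varphi$ be its average over the two fine terminal values, and $G^\varphi$ its average over the $2m$ coarse ones. We assume
$$|\varphi(x)-\varphi(y)|\le C(1+|x|+|y|)^{p_0}|x-y|.\tag{3}$$

Reversing increments is the idea of [GS], extended to longer blocks in [R]. Comparing one fine sample with $m$ subsamples is inspired by antithetic nested simulation (see [G2]). The new ingredient is (2), which nearly matches the fine quadratic variation with the average of the coarse ones.

For a locally Lipschitz $g$, set $Dg(x)=0$ wherever $g$ is not differentiable, and define
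$$\omega_g(x,t)=\sup_{0<|u|\le t}\frac{|g(x+u)-g(x)-Dg(x)u|}{|u|},$$
$$\Omega_\varphi(\Delta)=\Delta^{1/4}+\|\omega_\varphi(X_1,\Delta^{1/4})\|_4+\Big(\Delta\sum_{0\le i<1/\Delta}\|(\omega_b+\omega_\sigma)(X_{i\Delta},\Delta^{1/4})\|_8^2\Big)^{1/2}.$$

**Theorem 2.** *We have $\mathbb EF^\varphi=\mathbb E\varphi(U^N)$, $\mathbb EG^\varphi=\mathbb E\varphi(U^{N/m})$, and*
$$\|F^\varphi-G^\varphi\|_2\le\frac C{\sqrt N}\Big(K^{-1/2}+K^{1/2}\,\Omega_\varphi(mK/N)\Big).$$
*The constant depends on $\varphi$ only through the constants in (3).*

We use two regularity conditions.

**(R0)** $\Omega_\varphi(\Delta)\to0$ as $\Delta\to0$.

This holds if $b,\sigma$ are $C^1$ and $\varphi$ is almost surely differentiable at $X_1$. In that case $\omega_b+\omega_\sigma$ is bounded and tends to zero locally uniformly, the laws of $X_t$ are tight, and dominated convergence applies to $\omega_\varphi$.

It also holds for *all* Lipschitz $b,\sigma$ and all $\varphi$ satisfying (3), provided $X_t$ has a density that is locally bounded on $(0,1]\times\mathbb R^q$. Blocks before time $t_0$ contribute $O(t_0+\Delta)$ to the sum. Rademacher's theorem, tightness and dominated convergence handle the rest.

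**(R1)** $\Omega_\varphi(\Delta)\le C\log^{-c}(2/\Delta)$ for some $c>2$.

This holds if each $g\in\{b,\sigma,\varphi\}$ is $C^1$ with
$$|Dg(x+u)-Dg(x)|\le C(1+|x|)^{p_0}\log^{-c}(2/|u|)\quad\text{for }|u|\le1.$$
In particular, it holds for Hölder derivatives of any exponent. Kinks are also allowed. It is enough to have this regularity off a closed set $\mathcal S$, for $|u|<\operatorname{dist}(x,\mathcal S)$, if $\mathbb P(\operatorname{dist}(X_t,\mathcal S)\le r)\le Cr/\sqrt t$. The exceptional set then adds only a positive power of $\Delta$ to $\Omega_\varphi$.

### 2.3 The main theorem

Consider (1) with Lipschitz coefficients. Assume that
$$|H(\theta,x)-H(\theta',x)|\le C(1+|x|)^{p_0}|\theta-\theta'|$$
and that $H(\theta^*,\cdot)$ satisfies (3). The first bound is Frikha's hypothesis (HLH), which his proof also invokes for the second.

Take $F_0=H(\cdot,U^1)$. For $\ell\ge1$, take $F_\ell(\theta)=F^{H(\theta,\cdot)}$ and $G_\ell(\theta)=G^{H(\theta,\cdot)}$, with $N=m^\ell$ and $K=K_\ell\in\{1,m,\dots,m^{\ell-1}\}$. The functions $h_\ell$ are unchanged, and the moment bounds in (H1) hold automatically.

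**Theorem 3.** *In this setting assume (H1) and (H2) with $\beta>1/2$.*

**(i)** *Let $\alpha=1$, use (L) with $\lambda\gamma_0>1$, and assume (R0) for $\varphi=H(\theta^*,\cdot)$. Then $K_\ell$ and $M_\ell$ can be chosen so that*
$$\mathbb E\big|n(\Theta_n-\theta^*)+A^{-1}\mathcal E\big|\to0\qquad\text{at cost }o(n^2\log^2n).$$

**(ii)** *If in addition (R1) holds, they can be chosen so that $\mathbb E|\Theta_n-\theta^*|\le C/n$ at cost $O(n^2)$.*

**(iii)** *Let $\alpha\ge\beta>1/2$ be arbitrary. Assume the Jacobian bound in (H3). Assume (3) and (R1) for $\varphi=H(\theta,\cdot)/(1+|\theta|)$, uniformly in $\theta$. Use (L), or (P) with $a>2\beta/(4\beta-1)$. Then, with $K_\ell\asymp\ell^c$ and $s_\ell=m^{-\ell/2}(1+\ell)^{-c/2}$, the CLT of Theorem 1 holds at cost $O(n^{2\alpha})$.*

Frikha's hypotheses (HD) and (HDH) say that $b,\sigma$ are Lipschitz and $C^1$, and that $H(\theta,\cdot)$ is almost surely differentiable at $U$. They imply (R0). So part (i) needs no new hypothesis: it removes the Gaussian term from his limit and lowers the cost by an unbounded factor.

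**Corollary 4.** *Let $b,\sigma$ be Lipschitz and let $\varphi$ satisfy (3). Then $\mathbb E\varphi(X_1)$ can be computed with root mean square error $\varepsilon$ at cost $o(\varepsilon^{-2}\log^2\varepsilon)$ under (R0), and at cost $O(\varepsilon^{-2})$ under (R1). No weak error hypothesis is needed.*

## 3. Proof of Theorem 2

We use two classical facts.

* For Lipschitz coefficients, the solution and its Euler schemes have uniformly bounded moments of every order. Their increments over time $t$ are $O(\sqrt t)$ in every $L^p$. The scheme of step $t$ has $L^p$ error $O(\sqrt t)$ (see [KP]).
* Martingale differences $d_k$ satisfy $\|\sum_kd_k\|_4^2\le C\sum_k\|d_k\|_4^2$, by the Burkholder and Minkowski inequalities.

Index the schemes by $\nu$. Give weight $c_\nu=1/2$ to the fine ones and $c_\nu=-1/(2m)$ to the coarse ones, so that $\sum_\nu c_\nu=0$.

**Step 1: the laws.** The centred Gaussian variables $\xi_{j,k}-S_j/K$ are independent of $S$. Hence
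$$\operatorname{Cov}(\eta_{j,k},\eta_{j,k'})=\Big(\frac m{KN}+\frac mN\Big(\mathbf 1_{k=k'}-\frac1K\Big)\Big)\mathrm{Id}=\frac mN\mathbf 1_{k=k'}\,\mathrm{Id}.$$
Different blocks are independent. So every scheme has the exact law of an Euler scheme, which gives the two expectations. Also, in each block the increments of every scheme sum to $S$.

**Step 2: the cancellation.** If scheme $\nu$ uses increments $\zeta_1,\dots,\zeta_J$ in a block, put $I^\nu=\sum_{k<k'}\zeta_k\otimes\zeta_{k'}$. Adding the same quantity for the reversed scheme gives $S^{\otimes2}-\sum_k\zeta_k^{\otimes2}$. By (2),
$$\sum_k\eta_{j,k}^{\otimes2}=\frac{S^{\otimes2}}K+m\sum_k\xi_{j,k}^{\otimes2}-\frac mKS_j^{\otimes2}.$$
Therefore
$$\bar I:=\sum_\nu c_\nu I^\nu=\frac12\Big(\frac1m\sum_{j,k}\eta_{j,k}^{\otimes2}-\sum_{j,k}\xi_{j,k}^{\otimes2}\Big)=\frac1{2K}\sum_{j\ne j'}S_j\otimes S_{j'}.\tag{4}$$
So $\bar I$ is centred and $\|\bar I\|_4\le C\Delta/K$.

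**Step 3: expansion over one block.** Let $Y^\nu_i$ be scheme $\nu$ at time $i\Delta$. It is measurable for $\mathcal W_i=\sigma(W_t:t\le i\Delta)$.

Fix $i$ and $\nu$. Write $x=X_{i\Delta}$ and $B_k=\zeta_1+\dots+\zeta_k$, and let $y_0=Y_i^\nu,\dots,y_J=Y^\nu_{i+1}$ be the nodes in the block. Then
$$\|y_k-x\|_p\le C_p\sqrt\Delta\quad\text{for every }p.\tag{5}$$
To see this, realise the increments of scheme $\nu$ as those of a Brownian motion, enlarging the probability space if needed. That Brownian motion has the same block increments as $W$, so the two have the same Euler scheme of step $\Delta$. Both $Y^\nu_i$ and $X_{i\Delta}$ are within $C_p\sqrt\Delta$ of this common scheme in $L^p$. The increment bound then gives (5).

The increment $\zeta_{k+1}$ is independent of $\mathcal G_k=\mathcal W_i\vee\sigma(\zeta_1,\dots,\zeta_k)$. The martingale inequality in this filtration and (5) give
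$$\|y_k-y_0-\sigma(x)B_k\|_4\le C\Delta.$$
For $g\in\{b,\sigma\}$ and $t>0$, separating $|u|\le t$ from $|u|>t$ gives
$$|g(x+u)-g(x)-Dg(x)u|\le\omega_g(x,t)|u|+C|u|^2/t.\tag{6}$$
Take $t=\Delta^{1/4}$ and put $\epsilon_i=t+\|(\omega_b+\omega_\sigma)(x,t)\|_8$. By (5), (6) and Hölder's inequality,
$$g(y_k)=g(x)+Dg(x)\big[y_0-x+\sigma(x)B_k\big]+r^g_k,\qquad\|r_k^g\|_4\le C\sqrt\Delta\,\epsilon_i,$$
where $r^g_k$ is $\mathcal G_k$-measurable.

Define the linear map $\Lambda(x)$ by $\Lambda(x)(u\otimes v)=(D\sigma(x)[\sigma(x)u])v$. Summing the Euler steps in the block gives
$$\begin{aligned}Y^\nu_{i+1}={}&Y^\nu_i+b(x)\Delta+\sigma(x)S+Db(x)[Y^\nu_i-x]\Delta+D\sigma(x)[Y^\nu_i-x]S\\&+\Lambda(x)I^\nu+\mu_i^\nu+\varrho_i^\nu,\end{aligned}\tag{7}$$
where
$$\mu^\nu_i=\sum_{k<J}r^\sigma_k\zeta_{k+1}+\frac\Delta J\sum_{k<J}Db(x)\sigma(x)B_k,\qquad \varrho^\nu_i=\frac\Delta J\sum_{k<J}r_k^b.$$
These satisfy
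$$\mathbb E[\mu_i^\nu\mid\mathcal W_i]=0,\qquad\|\mu_i^\nu\|_4\le C\Delta\epsilon_i,\qquad\|\varrho_i^\nu\|_4\le C\Delta^{3/2}\epsilon_i.$$

**Step 4: the signed average.** Let $\bar Y_i=\sum_\nu c_\nu Y^\nu_i$, and define $\bar\mu_i,\bar\varrho_i$ in the same way. Terms of (7) that do not depend on $\nu$ cancel, so
$$\bar Y_{i+1}-\bar Y_i=\big(Db(x)\bar Y_i\Delta+\bar\varrho_i\big)+\big(D\sigma(x)[\bar Y_i]S+\Lambda(x)\bar I+\bar\mu_i\big).$$
The second bracket is a martingale difference for $(\mathcal W_i)$. Apply the triangle and Cauchy–Schwarz inequalities to the sum of the first brackets, and the martingale inequality to the sum of the second. Since $\bar Y_0=0$,
$$\|\bar Y_i\|_4^2\le C\Delta\sum_{j<i}\|\bar Y_j\|_4^2+C\Delta\Big(K^{-2}+\Delta\sum_{j<1/\Delta}\epsilon_j^2\Big).$$
Gronwall's lemma gives $\|\bar Y_{1/\Delta}\|_4\le C\sqrt\Delta\,(K^{-1}+\Omega_\varphi(\Delta))$.

**Step 5: the terminal function.** By (3), inequality (6) holds for $\varphi$ with its last term multiplied by $(1+|x|+|u|)^{p_0}$. Expand each $\varphi(Y^\nu_{1/\Delta})$ around $X_1$. Using (5) and $\sum_\nu c_\nu=0$,
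$$\|F^\varphi-G^\varphi\|_2\le\|D\varphi(X_1)\|_4\|\bar Y_{1/\Delta}\|_4+C\sqrt\Delta\,\Omega_\varphi(\Delta)\le C\sqrt\Delta\,\big(K^{-1}+\Omega_\varphi(\Delta)\big).$$
Substituting $\Delta=mK/N$ finishes the proof. ∎

**Remarks.** If $Db,D\sigma,D\varphi$ are Lipschitz, the right side of (6) can be replaced by $C|u|^2$, and hence $\Omega_\varphi(\Delta)$ by $\sqrt\Delta$. Then $K\asymp N^{1/3}$ gives variance $O(N^{-4/3})$.

The term $K^{-1/2}$ is sharp for this coupling. For the Clark–Cameron functional $\int_0^1W^1dW^2$, the difference $F^\varphi-G^\varphi$ is the sum over blocks of the $(1,2)$ entry of (4). Its variance is exactly $(m-1)/(4KN)$.

## 4. Linearising the chains

This section uses only (H1) and (H2). The estimates are of the classical kind found in [PJ, F].

By (H1), the matrices $A_\ell$ are bounded and satisfy $\langle u,A_\ell u\rangle\ge\lambda|u|^2$. Also $\lambda|\theta_\ell-\theta^*|\le|h_\ell(\theta^*)|$. With (H2) and a Taylor expansion of $h_\ell$, this gives
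$$|\theta_\ell-\theta^*|\le Cm^{-\alpha\ell},\qquad|A_\ell-A|\le Cm^{-\beta\ell},\qquad n^\alpha(\theta_L-\theta^*)\to-A^{-1}\mathcal E.\tag{8}$$

We use Chung's lemma in the following form. Let $c,r>0$, with $c\gamma_0>r$ if $a=1$. For nonnegative $z_k$,
$$z_k\le e^{-c\gamma_k+C\gamma_k^2}z_{k-1}+B\gamma_kk^{-r}\ \text{ for all }k\ge1\quad\Longrightarrow\quad z_k\le C'(z_0+B)k^{-r}.\tag{9}$$
Indeed, for some $c'>0$ and all large $k$, the sequence $\tilde z_k=k^rz_k$ satisfies $\tilde z_k\le(1-c'\gamma_k)\tilde z_{k-1}+B\gamma_k\le\max(\tilde z_{k-1},B/c')$.

Fix $\mu\in(0,\lambda)$, with $2\mu\gamma_0>1$ in case (L). Put $\chi=(1-\mu\gamma_0)_+$ in case (L) and $\chi=0$ in case (P), so that $\chi<1/2$. Let $t_{k,M}=M^{\chi-1}k^{-\chi}$. For $0\le\delta<1/2-\chi$,
$$\sum_{k\le M}t_{k,M}k^{-1/2-\delta}\le CM^{-1/2-\delta},\qquad\sum_{k\le M}t_{k,M}^2k^{-2\delta}\le CM^{-1-2\delta}.\tag{10}$$

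**Lemma 5.** *Let $P,Q$ belong to the compact set $\{A,A_0,A_1,\dots\}$. The solution of*
$$z_k=(\mathrm{Id}-\gamma_kP)z_{k-1}-\gamma_ke_k\tag{11}$$
*satisfies $[z]_M=T^P_{0,M}z_0-\sum_{k=1}^MT^P_{k,M}e_k$, with deterministic matrices such that, for $k\ge1$,*
$$|T^P_{0,M}|\le CM^{\chi-1},\qquad|T^P_{k,M}|\le Ct_{k,M},\qquad|T^P_{k,M}-T^Q_{k,M}|\le C|P-Q|t_{k,M}.$$
*For each $t\in(0,1)$, $MT^P_{\lceil tM\rceil,M}\to\mathcal K_P(t)$ uniformly in $P$.*

*Proof.* Put $\Pi^P_{k,j}=\prod_{i=k+1}^j(\mathrm{Id}-\gamma_iP)$ and $\tau_{k,j}=\sum_{i=k+1}^j\gamma_i$. We have $|\mathrm{Id}-\gamma P|\le e^{-\lambda\gamma+C\gamma^2}$ and $\sum\gamma_i^2<\infty$. Hence $|\Pi^P_{k,j}|\le Ce^{-\lambda\tau_{k,j}}$. Replacing one factor at a time gives
$$|\Pi^P_{k,j}-\Pi^Q_{k,j}|\le C|P-Q|\tau_{k,j}e^{-\lambda\tau_{k,j}}\le C|P-Q|e^{-\mu\tau_{k,j}}.$$
The bound on $T^P_{0,M}=[\Pi^P_{0,\cdot}]_M$ follows.

In case (L), $T^P_{k,M}=\gamma_k\Pi^P_{k,M}$ and $\tau_{k,M}=\gamma_0\log(M/k)+O(1/k)$. This gives the bounds. The limit follows from $\Pi^P_{\lceil tM\rceil,M}\to t^{\gamma_0P}$.

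In case (P), $MT^P_{k,M}=\gamma_k\sum_{j=k}^M\Pi^P_{k,j}$. Since $1/i=o(\gamma_i)$, we have $\gamma_k/\gamma_j\le Ce^{\mu\tau_{k,j}/2}$. So $\gamma_k\sum_{j\ge k}e^{-\mu\tau_{k,j}}\le C$, which gives the bounds. The terms with $\tau_{k,j}>R$ contribute at most $Ce^{-\mu R/2}$. On the other terms, $j/k\to1$ uniformly as $k\to\infty$. The limit therefore follows from the telescoping identity $\sum_{j\ge k}\gamma_{j+1}\Pi^P_{k,j}=P^{-1}$.

In both cases, uniformity in $P$ follows from the Lipschitz bound and compactness. ∎

Now fix a level $\ell$ and recentre. Put $P=A_\ell$, $Q=A_{\ell-1}$ and
$$F(u)=F_\ell(\theta_\ell+u),\qquad G(u)=G_\ell(\theta_{\ell-1}+u),\qquad\Psi=F-G.$$
Let $f$ and $\psi$ be the means of $F$ and $\Psi$. Both vanish at $0$. Put
$$u_k=x^\ell_k-\theta_\ell,\qquad v_k=y_k^\ell-\theta_{\ell-1},\qquad w_k=u_k-v_k.$$
At level $0$ take $G=0$, $v=0$ and $Q=P$. Restoring the level as a superscript,
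$$\Theta_n-\theta_L=\sum_{\ell=0}^L[w^\ell]_{M_\ell}.\tag{12}$$
Let $\mathcal F_k$ be generated by the initial value and the first $k$ samples of the level.

The linearised chains start at $0$ and satisfy
$$\hat u_k=(\mathrm{Id}-\gamma_kP)\hat u_{k-1}-\gamma_kF^k(0),\qquad\hat v_k=(\mathrm{Id}-\gamma_kQ)\hat v_{k-1}-\gamma_kG^k(0).$$
For $\hat w=\hat u-\hat v$, Lemma 5 gives a sum of independent centred terms:
$$[\hat w]_M=-\sum_{k=1}^M\Big(T^P_{k,M}\Psi^k(0)+(T^P_{k,M}-T^Q_{k,M})G^k(0)\Big).\tag{13}$$
By (H1) and (8), for all $u$,
$$\|\Psi(u)-(F_\ell-G_\ell)(\theta^*+u)\|_2+|P-Q|\le Cm^{-\beta\ell}.\tag{14}$$

**Lemma 6.** *We have $\mathbb E|u_{k-1}|^2+\mathbb E|v_{k-1}|^2\le C\gamma_k$. If $0<r\le a$, and $r<\lambda\gamma_0$ in case (L), then*
$$\|u_k-\hat u_k\|_1+\|v_k-\hat v_k\|_1\le Ck^{-r}.$$

*Proof.* By (H1),
$$\mathbb E[|u_k|^2\mid\mathcal F_{k-1}]\le(1-2\lambda\gamma_k)|u_{k-1}|^2+C\gamma_k^2(1+|u_{k-1}|^2).\tag{15}$$
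So (9) gives the first bound.

The difference $u-\hat u$ solves (11) with $z_0=u_0$ and
$$e_k=\big(f(u_{k-1})-Pu_{k-1}\big)+\big(F^k(u_{k-1})-F^k(0)-f(u_{k-1})\big).$$
The first bracket has $L^1$ norm at most $C\gamma_k$. The second is a martingale difference with second moment at most $C\gamma_k$. Split the solution accordingly, placing $z_0$ in the first part. Apply (9) with exponents $(\lambda,r)$ to the $L^1$ norm of the first part, and with $(2\lambda,2r)$ to the second moment of the second part. The same argument applies to $v$. ∎

**Lemma 7.** *Use (L) with $\lambda\gamma_0>1$. If $\|F_\ell(\theta^*)-G_\ell(\theta^*)\|_2+m^{-\beta\ell}\le Cs_\ell$, then for all sample sizes*
$$\mathbb E|\Theta_n-\theta_L|\le C\Big(\sum_{\ell\le L}\frac{s_\ell^2}{M_\ell}\Big)^{1/2}+C\sum_{\ell\le L}\frac1{M_\ell}.$$

*Proof.* Replace $w$ by $\hat w$ in (12), using Lemma 6 with $r=1$. The variables $[\hat w^\ell]_{M_\ell}$ are independent and centred. By (13), (14) and (10), their second moments are at most $Cs_\ell^2/M_\ell$. ∎

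## 5. Proof of Theorem 1

Linearising each chain separately leaves the term $\sum_\ell1/M_\ell$ in Lemma 7. This is the source of the restriction $\alpha>2\rho$ in [F]. We show that the linearisation errors of the two chains cancel, leaving a factor $s_\ell$. The difficulty is that (H1) does not make the two chains contract towards each other when they are far from equilibrium.

Put $\kappa=1-\rho/\beta\in(0,1)$. In both cases, $a(1+\kappa)>1$. Fix $\delta\in(0,1/2-\chi)$ with $a(1+\kappa)\ge1+2\delta$. Then Lemma 6 applies with $r=1/2+\delta$.

Write $s=s_\ell$. For $\ell\ge1$ define
$$e''_k=\Psi^k(v_{k-1})-\Psi^k(0)-\psi(v_{k-1}),\qquad\mathcal M_{\ell,M}=-\sum_{k=1}^MT^P_{k,M}e''_k,$$
and put $\mathcal M_{0,M}=0$.

**Proposition 8.** *There is $\epsilon>0$ such that, for all $\ell$ and $M$,*
$$[w]_M=[\hat w]_M+\mathcal M_{\ell,M}+R_{\ell,M},\qquad\mathbb P\big(|R_{\ell,M}|>s_\ell M^{-1/2-\epsilon}\big)\le CM^{-\epsilon}.$$

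*Proof.* Level $0$ follows from Lemma 6 and Markov's inequality, for any $\epsilon\le\delta/2$. Let $\ell\ge1$.

**Step 1: bounds on the fields.** We claim that
$$\|\Psi(u)\|_2\le Cs(1+|u|),\qquad|\psi(u)|\le Cs|u|,\qquad|\psi(u)-(P-Q)u|\le Cs|u|^{1+\kappa}.\tag{16}$$
The first bound follows from (H3) and (14).

If $\theta^*+u\in\mathcal O$, then (H1), (H3) and (8) give $|D\psi(u)|\le Cm^{-\beta\ell}$. Since $D\psi$ is also uniformly Lipschitz,
$$|D\psi(u)-D\psi(0)|\le C\min(m^{-\beta\ell},|u|)\le Cm^{-\rho\ell}|u|^\kappa\le Cs|u|^\kappa.$$
As $D\psi(0)=P-Q$, integration gives the other two bounds for these $u$. For the remaining $u$, they follow from the first bound and $|P-Q|\le Cs$.

Since $Df$ is bounded and Lipschitz, we also have
$$|f(u)-f(v)-P(u-v)|\le C\min(1,|u|+|v|)\,|u-v|.\tag{17}$$

**Step 2: time spent away from equilibrium.** Let $\phi(u)=|u|^2/(1+|u|^2)$ and
$$O_k=\sum_{j=1}^k\gamma_j\big(\phi(u_{j-1})+\phi(v_{j-1})\big).$$
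The variable $O_k$ is $\mathcal F_{k-1}$-measurable. By (15), the process
$$(1+|u_k|^2)\exp\Big(\sum_{j\le k}\big(2\lambda\gamma_j\phi(u_{j-1})-C\gamma_j^2\big)\Big)$$
is a supermartingale. The same holds for $v$. By the Cauchy–Schwarz inequality,
$$\sup_k\mathbb Ee^{\lambda O_k}\le C.\tag{18}$$

**Step 3: a weighted bound on $w$.** We have
$$w_k=w_{k-1}-\gamma_k\big(F^k(u_{k-1})-F^k(v_{k-1})+\Psi^k(v_{k-1})\big).$$
By (16), (17) and Young's inequality, for $w=u-v$,
$$2\langle w,f(u)-f(v)+\psi(v)\rangle\ge\big(2\mu-C_1(\phi(u)+\phi(v))\big)|w|^2-Cs^2|v|^2$$
with some $C_1>0$. Moreover, $\|F(u)-F(v)+\Psi(v)\|_2\le C|w|+Cs(1+|v|)$. Therefore
$$\mathbb E[|w_k|^2\mid\mathcal F_{k-1}]\le e^{-2\mu\gamma_k+C\gamma_k^2+C_1(O_k-O_{k-1})}|w_{k-1}|^2+Cs^2\gamma_k(|v_{k-1}|^2+\gamma_k).$$
Multiply by $e^{-C_1O_k}$ and take expectations. The common initial value gives $|w_0|=|\theta_\ell-\theta_{\ell-1}|\le Cs$. So Lemma 6 and (9) yield
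$$\mathbb E\big[e^{-C_1O_{k-1}}|w_{k-1}|^2\big]\le Cs^2\gamma_k.$$

Let $\epsilon_0=\delta/(2C_1)$, and let $\mathbf 1_k$ be the indicator of $\{O_k\le\epsilon_0\log M\}$. It is $\mathcal F_{k-1}$-measurable and nonincreasing in $k$. By the last bound and (18),
$$\mathbb E[\mathbf 1_k|w_{k-1}|^2]\le Cs^2M^{\delta/2}\gamma_k,\qquad\mathbb P(\mathbf 1_M=0)\le CM^{-\lambda\epsilon_0}.\tag{19}$$

**Step 4: the remainder.** The difference $w-\hat w$ solves (11) with initial value $w_0$ and forcing $e_k+e'_k+e''_k$. With all chains evaluated at time $k-1$,
$$\begin{aligned}e_k&=\big(f(u)-f(v)-Pw\big)+\big(\psi(v)-(P-Q)v\big)+(P-Q)(v-\hat v),\\ e'_k&=F^k(u)-F^k(v)-f(u)+f(v).\end{aligned}$$
By (16), (17), (19), Lemma 6 and the Cauchy–Schwarz inequality,
$$\mathbb E[\mathbf 1_k|e_k|]\le Cs\big(M^{\delta/4}\gamma_k+\gamma_k^{(1+\kappa)/2}+k^{-1/2-\delta}\big)\le CsM^{\delta/4}k^{-1/2-\delta}.$$
The variables $\mathbf 1_ke'_k$ are martingale differences. By (H1) and (19), their second moments are at most $Cs^2M^{\delta/2}k^{-2\delta}$.

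On $\{\mathbf 1_M=1\}$, the remainder $R_{\ell,M}$ equals
$$\tilde R=T^P_{0,M}w_0-\sum_{k=1}^MT^P_{k,M}\mathbf 1_k(e_k+e'_k).$$
Lemma 5 and (10) give $\mathbb E|\tilde R|\le CsM^{-1/2-3\delta/4}$. Markov's inequality and (19) prove the claim with $\epsilon=\min(\delta/4,\lambda\epsilon_0)$. ∎

### Completing the proof

Since $Z_L\ge\pi_\ell$, we have
$$\min_{\ell\le L}M_\ell\ge n^{2\alpha}\min_{\ell\le L}s_\ell^2\ge C^{-1}n^{2(\alpha-\rho)}.\tag{20}$$
Rounding is therefore negligible, and the cost is $O(n^{2\alpha}Z_L^2)$. Put $p_\ell=n^{2\alpha}s_\ell^2/M_\ell$. Then $p_\ell\le\pi_\ell/Z_L$, and the ratio of the two sides tends to $1$ uniformly in $\ell$. We insert Proposition 8 in (12) and treat the three sums in turn.

**The remainders.** By (20), $\sum_{\ell\le L}M_\ell^{-\epsilon}\to0$. Outside an event of probability at most $C\sum_\ell M_\ell^{-\epsilon}$,
$$n^\alpha\sum_\ell|R_{\ell,M_\ell}|\le\sum_\ell\sqrt{p_\ell}\,M_\ell^{-\epsilon}\le\sum_\ell M_\ell^{-\epsilon}.$$
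So this sum tends to zero in probability.

**The martingale terms.** Let $q_{\ell,k}=s_\ell^{-2}\mathbb E|e''_k|^2$ for $\ell\ge1$. By (16), (H1) and Lemma 6,
$$q_{\ell,k}\le C\min(1,\gamma_k/s_\ell^2).$$
Given the initial value, the variables $\mathcal M_{\ell,M_\ell}$ are independent and centred. Hence
$$n^{2\alpha}\,\mathbb E\Big|\sum_\ell\mathcal M_{\ell,M_\ell}\Big|^2\le C\sum_{\ell=1}^L p_\ell\,\bar q_\ell(M_\ell),\qquad\bar q_\ell(M)=M\sum_{k\le M}t_{k,M}^2q_{\ell,k}.$$
Since $\chi<1/2$, the numbers $\bar q_\ell(M)$ are uniformly bounded and tend to $0$ as $M\to\infty$ for each $\ell$. If $Z_\infty<\infty$, the right side tends to zero by dominated convergence.

If $Z_\infty=\infty$, fix $\eta>0$. By (H4) and (14), there are $r>0$ and $\ell_0$ such that $\|\Psi(v)-\Psi(0)\|_2\le\eta s_\ell$ for $|v|\le r$ and $\ell\ge\ell_0$. For $|v|>r$, (16) bounds the same norm by $C_rs_\ell|v|$. Thus $q_{\ell,k}\le\eta^2+C_r'\gamma_k$ for $\ell\ge\ell_0$. It follows that $\sup_\ell q_{\ell,k}\to0$ as $k\to\infty$, and hence $\sup_\ell\bar q_\ell(M)\to0$. The right side again tends to zero.

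**The linear terms.** By (13), $n^\alpha\sum_\ell[\hat w^\ell]_{M_\ell}$ is a sum of independent centred vectors. Its covariance is $\sum_\ell p_\ell\Sigma_{\ell,M_\ell}$, where
$$\Sigma_{\ell,M}=s_\ell^{-2}\int_0^1\operatorname{Cov}\big(MT^P_{\lceil tM\rceil,M}F(0)-MT^Q_{\lceil tM\rceil,M}G(0)\big)\,dt.$$
By Lemma 5, (14) and (16), the integrand is bounded by $Cs_\ell^2t^{-2\chi}$. So the $\Sigma_{\ell,M}$ are uniformly bounded, and $\Sigma_{\ell,M}\to\Sigma_\ell$ for fixed $\ell$. If $Z_\infty<\infty$, the covariance therefore tends to $\Sigma$.

Suppose $Z_\infty=\infty$. By (14), $|P-Q|/s_\ell\to0$ and $\|\Psi(0)/s_\ell-\Xi_\ell(\theta^*)\|_2\to0$. Hence $\Sigma_{\ell,M}\to\int_0^1\mathcal K_A\Gamma\mathcal K_A^{\mathsf T}dt$ as $\ell,M\to\infty$. Each fixed $p_\ell$ tends to $0$ and $\sum_\ell p_\ell\to1$, so the covariance tends to $\Sigma$ in this case too.

It remains to check Lindeberg's condition. The summand with index $(\ell,k)$ is bounded by $c_{\ell,k}$ times a copy of $\Upsilon_\ell$, where
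$$c_{\ell,k}=C\sqrt{p_\ell M_\ell}\;t_{k,M_\ell},\qquad \Upsilon_\ell=\big(|\Psi(0)|+|P-Q||G(0)|\big)/s_\ell.$$
We have $\sum_kc_{\ell,k}^2\le Cp_\ell$, and $c_*:=\max c_{\ell,k}\to0$ by (20). The Lindeberg sum at threshold $\eta$ is thus at most
$$C\sum_{\ell\le L}\frac{\pi_\ell}{Z_L}\,\mathbb E\big[\Upsilon_\ell^2\mathbf 1_{\{\Upsilon_\ell>\eta/c_*\}}\big].$$
If $Z_\infty<\infty$, this tends to zero by dominated convergence, since $\sup_\ell\|\Upsilon_\ell\|_2<\infty$. Otherwise it tends to zero because the $\Upsilon_\ell^2$ are uniformly integrable, by (H4) and (14).

The Lindeberg–Feller theorem now gives $n^\alpha(\Theta_n-\theta_L)\Rightarrow\mathcal N(0,\Sigma)$. Adding the bias from (8) proves Theorem 1. ∎

## 6. Proofs of Theorem 3 and Corollary 4

**Theorem 3(i).** For $\ell\ge1$, let $K_\ell\in\{1,m,\dots,m^{\ell-1}\}$ minimise
$$K^{-1/2}+K^{1/2}\Omega_\varphi(Km^{1-\ell}),$$
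and call the minimum $d_\ell$. By (R0), $\limsup_\ell d_\ell\le K^{-1/2}$ for every fixed power $K$ of $m$. So $d_\ell\to0$.

By Theorem 2, Lemma 7 applies with $s_0=1$ and $s_\ell=m^{-\ell/2}d_\ell+m^{-\beta\ell}$. Since $\beta>1/2$,
$$1\le J_L:=\sum_{\ell\le L}m^\ell s_\ell^2=o(L).$$
Put $B_L=\sqrt{LJ_L}$ and $M_\ell=\lceil n^2B_Lm^{-\ell}\rceil$. Lemma 7 gives
$$n\,\mathbb E|\Theta_n-\theta_L|\le C(J_L/L)^{1/4}+C/B_L\to0.$$
The cost is $O(n^2B_LL)=o(n^2L^2)$. Together with (8), this proves (i).

**Theorem 3(ii).** Let $K_\ell$ be the largest power of $m$ not exceeding $\min(\ell^c,m^{\ell-1})$. By (R1), $\Omega_\varphi(K_\ell m^{1-\ell})\le C\ell^{-c}$. Theorem 2 gives
$$\|F^\varphi-G^\varphi\|_2\le Cs_\ell,\qquad s_\ell=m^{-\ell/2}(1+\ell)^{-c/2}.\tag{21}$$
Also $m^{-\beta\ell}\le Cs_\ell$. Take
$$M_\ell=\Big\lceil n^2m^{-\ell}\big((1+\ell)^{-c/2}+m^{-(L-\ell)/2}\big)\Big\rceil.$$
Since $c>2$,
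$$\sum_\ell\frac{s_\ell^2}{M_\ell}\le\frac C{n^2},\qquad\sum_\ell\frac1{M_\ell}\le\frac Cn,\qquad\sum_\ell M_\ell m^\ell\le Cn^2.$$
Lemma 7 and (8) prove (ii).

**Theorem 3(iii).** Use the same $K_\ell$. Applying (21) to $H(\theta,\cdot)/(1+|\theta|)$ gives the first bound in (H3), and any $\rho\in(1/2,\beta)$ is admissible. In case (P), choose $\rho$ close enough to $1/2$ that $a>\beta/(2\beta-\rho)$. Since $Z_\infty=\sum_\ell(1+\ell)^{-c/2}<\infty$, Theorem 1 applies without (H4), and the cost is $O(n^{2\alpha})$. ∎

**Corollary 4.** Take $L=\lceil2\log_m(1/\varepsilon)\rceil$. The strong error bound makes the bias $O(\varepsilon)$.

Put $s_0=1$. Under (R0), use $K_\ell$ from part (i) and $s_\ell=m^{-\ell/2}d_\ell$. Under (R1), use $K_\ell$ and $s_\ell$ from part (ii). At level $\ell$, average $M_\ell=\lceil\varepsilon^{-2}Z_Ls_\ell m^{-\ell/2}\rceil$ independent copies of $F^\varphi-G^\varphi$, using $\varphi(U^1)$ at level $0$. Then sum over the levels.

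By Theorem 2, the expectations telescope and the variance is at most $C\sum_\ell s_\ell^2/M_\ell\le C\varepsilon^2$. The cost is $O(\varepsilon^{-2}Z_L^2+m^L)$. Finally, $Z_L=o(L)$ under (R0) and $Z_L=O(1)$ under (R1). Rescaling $\varepsilon$ by a constant completes the proof. ∎
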